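\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Cnd}{\mathrm{Coind}}
\newcommand{\img}{\mathrm{img}\,}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{Partial difference equations over compact Abelian groups:\\
a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
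\maketitle

\begin{abstract}
Let $U_1,\ldots,U_k$ be closed subgroups which generate a compact Abelian
group $Z$, and let $A$ be an Abelian Lie group. Austin proved that the
measurable solutions $f:Z\to A$ of
\[d_{u_1}\cdots d_{u_k}f=0\qquad (u_1\in U_1,\ \ldots,\ u_k\in U_k)\]
form a discrete group modulo sums of solutions of lower-order equations. More
generally, a natural complex built from all of these solution modules has
discrete homology after its first position. That homology is finitely generated
if $Z$ is a Lie group and $A$ is compactly generated, and there is a parallel
theorem for zero-sum tuples of invariant functions.

We give a short proof of both theorems in full. It replaces Austin's theory of
$\mathcal{P}$-modules by one inductive assertion: in positive degrees, the
cohomology of the \emph{whole} group $Z$ with coefficients in a solution module
is countable. We also recover his uniformity and stability theorems.
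\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $Z$ is a compact metrizable Abelian group with Haar probability
measure $m_Z$, and $\bfU=(U_1,\ldots,U_k)$ is a tuple of closed subgroups. The
target $A$ is an Abelian Lie group, second countable but possibly disconnected,
with a compatible translation-invariant metric $\rho$. Let $\F(Z,A)$ be the
group of a.e.\ classes of measurable functions $Z\to A$. It carries the topology
of convergence in probability, which is given by the metric
\[\rho_0(f,g):=\inf\{\eps>0\,|\ m_Z\{\rho(f,g)>\eps\}<\eps\}.\]
For tuples of functions we take the maximum over the entries. The group $Z$ acts
by $R_wf(z):=f(z-w)$, and we put $d_wf:=R_wf-f$.

In~\cite{AusI}, Austin studied two problems attached to these data.
\begin{itemize}
\item The \textbf{partial difference equation} asks for $f\in\F(Z,A)$ such that
$d_{u_1}\cdots d_{u_k}f=0$ whenever $u_i\in U_i$ for each $i$.
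\item The \textbf{zero-sum problem} asks for $f_1,\ldots,f_k\in\F(Z,A)$ with sum
zero such that $f_i$ is $U_i$-invariant for each $i$.
\end{itemize}
Dropping one of the subgroups gives a problem of lower order, whose solutions
also solve the original one. Sums of such solutions are called
\textbf{degenerate}. The main theorem of~\cite{AusI} says, in particular, that
there are few solutions modulo the degenerate ones. The purpose of this paper is
to prove that theorem simply.

\subsection{Two examples}

Both examples come from~\cite{AusI}, and neither is used in the proofs.

\begin{ex}
Take $k=2$, $U_1=U_2=Z$ and $A=\bbT:=\bbR/\bbZ$. A solution of the partial
difference equation is a constant plus a character, and it is degenerate when it
is constant. The quotient is the dual group of $Z$. This is always discrete, and
it is finitely generated exactly when $Z$ is a Lie group. \fin
\end{ex}

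\begin{ex}
Take $Z=Z_0^n$ with $n\geq2$, and let $\bfU$ consist of the $n$ coordinate
subgroups and the diagonal. Then the quotient is the measurable cohomology group
$\rmH^n(Z_0,A)$. So the discreteness of these groups is itself a case of the main
theorem. We therefore prove it below instead of quoting it. \fin
\end{ex}

\subsection{Modules of solutions}

For $e\subseteq[k]:=\{1,\ldots,k\}$, let $U_e:=\sum_{i\in e}U_i$ and
\begin{align*}
M_e&:=\Big\{f\in\F(Z,A)\,\Big|\ \Big(\prod_{i\in e}d_{u_i}\Big)f=0
 \text{ for all }(u_i)_i\in\prod_{i\in e}U_i\Big\},\\
N_e&:=\Big\{(f_i)_i\in\bigoplus_{i=1}^k\F(Z,A)^{U_i}\,\Big|\ \sum_if_i=0,
 \text{ and }f_i=0\text{ for }i\notin e\Big\}.
\end{align*}
Here a superscript group denotes fixed points. We write $M_e(Z)$ and $N_e(Z)$
when the ambient group matters. These are closed $Z$-submodules of $\F(Z,A)$ and
$\F(Z,A)^k$ which increase with $e$. Note that $M_\emptyset=0$, and that $N_e=0$
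if $|e|\leq1$.

Any increasing family $(L_e)_{e\subseteq[k]}$ of subgroups of an Abelian group
defines a complex
\[0\to L^{(0)}\xrightarrow{\partial_1}L^{(1)}\xrightarrow{\partial_2}\cdots
\xrightarrow{\partial_k}L^{(k)}\xrightarrow{\partial_{k+1}}0,
\qquad L^{(\ell)}:=\bigoplus_{|e|=\ell}L_e,\]
in which
\begin{equation}\label{eq:bdry}
(\partial_\ell m)_e:=\sum_{j=1}^{\ell}(-1)^{j-1}m_{e\setminus i_j}
\qquad\text{for }e=\{i_1<\cdots<i_\ell\}.
\end{equation}
The \textbf{cycles} in position $\ell$ are the elements of
$K^\ell:=\ker\partial_{\ell+1}$, and the \textbf{boundaries} are the elements of
$I^\ell:=\img\partial_\ell$. For either of our two families, $K^k/I^k$ is the
group of solutions modulo degenerate solutions.

The results to be proved are the following. All are due to Austin, and we keep
his lettering.

\medskip
\noindent\textbf{Theorem A}\quad{\itshape For the complex of $(M_e)_e$, the
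following hold whenever $2\leq\ell\leq k$.
\begin{enumerate}
\item[(1)] If $Z=U_{[k]}$, then $I^\ell$ is open and closed in $K^\ell$, and there
is an $\eps>0$ such that distinct cosets of $I^\ell$ in $K^\ell$ are at
$\rho_0$-distance at least $\eps$.
\item[(2)] If $Z=U_{[k]}$ is a Lie group and $A$ is compactly generated, then
$K^\ell/I^\ell$ is finitely generated.
\item[(3)] For general $Z$, the cycles (resp.\ boundaries) are exactly the
measurable tuples whose restriction to almost every coset of $U_{[k]}$ is a
translate of a cycle (resp.\ boundary) for the ambient group $U_{[k]}$.
\end{enumerate}}

\noindent\textbf{Theorem B}\quad{\itshape The same three assertions hold for the
complex of $(N_e)_e$ whenever $3\leq\ell\leq k$.}

\medskip
\noindent\textbf{Theorem A$'$ (resp.\ B$'$)}\quad{\itshape For fixed $(A,\rho)$
and $k$, one value of $\eps$ serves in Theorem A (resp.\ B) for all $Z$, $\bfU$
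and $\ell$.}

\medskip
\noindent\textbf{Corollary A$''$ (resp.\ B$''$)}\quad{\itshape If $A$ is a
Euclidean space, then $K^\ell=I^\ell$ in Theorem A (resp.\ B). Consequently
$M_{[k]}=\sum_iM_{\{i\}}$ and $N_{[k]}=\sum_{i<j}N_{\{i,j\}}$.}

\medskip
The method also gives the stability theorem of~\cite{AusI}, which is stated there
for $A=\bbT$. Define $Df\in\F(U_1\times\cdots\times U_k\times Z,A)$ by
\[Df(u_1,\ldots,u_k,z):=d_{u_1}\cdots d_{u_k}f(z).\]

\noindent\textbf{Theorem C}\quad{\itshape Given $(A,\rho)$, $k$ and $\eps>0$,
there is an $\eta>0$ such that, for all $Z$ and $\bfU$, every $f\in\F(Z,A)$ with
$\rho_0(Df,0)<\eta$ satisfies $\rho_0(f,g)<\eps$ for some $g\in M_{[k]}$.}

\subsection{Earlier work and the idea of the proof}

The proof in~\cite{AusI} treats one subgroup $U_i$ at a time, through cohomology
groups such as $\rmH^p(U_i,M_e)$. These are again large $Z$-modules. They have to
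be shown Hausdorff and then returned to the induction, where their own cohomology
is taken. This is what calls for the category of $\mathcal{P}$-modules, with its
derivation-lifts, its notions of modesty and its well-ordering of subgroup data.
The sequel~\cite{AusII} refines the same framework. Ziegler~\cite{Zie} has
recently proved Theorem~C directly, with an explicit constant, for three
directions in $\mathbb{F}_p^n\times\mathbb{F}_p^n$. I know of no other proof of
the general theorems.

We take cohomology over the whole ambient group, and record only its size. Call a
module $M$ \emph{tame} if $\rmH^p(Z,M)$ is countable for all $p\geq1$. We prove by
induction on $k$ that $M_{[k]}$ is tame. By Shapiro's lemma, the inductive
hypothesis makes every term of the complex tame except perhaps the last. Now move
along the complex, starting from $K^1\cong A$. If $K^{\ell-1}$ is tame, then so is
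$P:=M^{(\ell-1)}/K^{\ell-1}$, which is a copy of $I^\ell$. For a cycle
$m\in K^\ell$, every difference $d_zm$ is a boundary, and the cocycles
$z\mapsto d_zm$ embed $K^\ell/I^\ell$ into the countable group $\rmH^1(Z,P)$. By
Baire category $I^\ell$ is open, and so $K^\ell$ is tame. At $\ell=k$ the induction
closes, and Theorem~A(1) has been proved along the way. Replacing `countable' by
`finitely generated' gives Theorem~A(2).

What is new here is this induction. Several of its ingredients are Austin's: the
use of co-induction and of long exact sequences along the complex, the fact that
differencing a cycle along $U_i$ gives a boundary, the passage from countable
index to openness, and the infinite-product argument for uniformity. All of them
appear in~\cite{AusI}. Lemma~\ref{lem:reg} is a version of the regularization
argument of Austin and Moore~\cite{AM}, and Proposition~\ref{prop:Lie} also
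follows from their results. Carrying a class of Abelian groups through exact
sequences is a device of Serre~\cite{Ser}.

No result of~\cite{AusI}, \cite{AusII} or~\cite{AM} is assumed. We quote only
textbook facts about Polish groups, the long exact sequence and Shapiro's lemma,
and, for finite generation alone, Wigner's comparison with classifying spaces.

\subsection{Outline of the paper}

Sections~\ref{sec:Polish} and~\ref{sec:cohom} contain the background.
Section~\ref{sec:tame} gives the inductive step, and Section~\ref{sec:proofs}
applies it to prove Theorems~A and~B and Corollaries~A$''$ and~B$''$.
Section~\ref{sec:quant}, on which nothing earlier depends, proves
Theorems~A$'$, B$'$ and~C.

\section{Polish modules}\label{sec:Polish}

A \textbf{Polish $Z$-module} is a Polish Abelian group with a jointly continuous
action of $Z$ by automorphisms, and a \textbf{morphism} is a continuous
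equivariant homomorphism. In any module we write $d_zx:=z\cdot x-x$. Closed
submodules, and quotients by them, are again Polish modules. If $X$ is a standard
probability space and $M$ is a Polish Abelian group, then $\F(X,M)$ is Polish, and
Fubini's theorem identifies $\F(X\times Y,M)$ with $\F(X,\F(Y,M))$;
see~\cite{Moo}. The $Z$-invariant elements of $\F(Z,A)$ are the constants.

We use three classical facts.
\begin{enumerate}
\item[(P1)] A continuous injection between Polish spaces has a Borel image, on
which its inverse is Borel~\cite[15.2]{Kec}.
\item[(P2)] If $q:S\to T$ is a continuous surjection of Polish spaces, then every
measurable map from a complete probability space into $T$ has a measurable lift
through $q$~\cite[18.1 and 21.10]{Kec}.
\item[(P3)] A continuous homomorphism $\phi$ of Polish Abelian groups whose image
has countable index is an open map.
\end{enumerate}
For (P3), let $V$ be an open neighbourhood of $0$. Countably many translates of
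the analytic set $\phi(V)$ cover the target, so this set is non-meagre. Hence
$\phi(V-V)$ is a neighbourhood of $0$, by Pettis'
theorem~\cite[9.9 and 21.6]{Kec}.

If $W\leq Z$ is closed and $M$ is a Polish $W$-module, then the
\textbf{co-induced module} is
\[\Cnd_W^ZM:=\{F\in\F(Z,M)\,|\ \text{for each }v\in W,\
F(z-v)=v\cdot F(z)\text{ for a.e.\ }z\},\]
with $Z$ acting by translation.

\begin{lem}\label{lem:cosets}
Let $W\leq Z$ be a closed subgroup containing $U_e$.
\begin{enumerate}
\item[(i)] The Polish $Z$-modules $M_e(Z)$ and $\Cnd_W^ZM_e(W)$ are isomorphic.
\item[(ii)] Let $s:Z/W\to Z$ be a Borel cross-section, and use the
measure-preserving bijection $(x,w)\mapsto s(x)+w$ to identify $\F(Z,A)$ with
$\F(Z/W,\F(W,A))$. Then $M_e(Z)=\F(Z/W,M_e(W))$.
\end{enumerate}
The same holds for $N_e$.
\end{lem}

\begin{proof}
Send $f\in\F(Z,A)$ to $F(z)(w):=f(z+w)$. This is an isomorphism onto
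$\Cnd_W^Z\F(W,A)$, because in the coordinates $(z+w,w)$ the condition defining
that module says that $F$ does not depend on $w$. For $u\in W$, the function
$d_uf$ is sent to $z\mapsto d_u(F(z))$. By continuity of translation, the
equations defining $M_e$ need only be tested on countable dense subsets of the
groups $U_i$. So $f\in M_e(Z)$ if and only if $F(z)\in M_e(W)$ for a.e.\ $z$. This
proves~(i). The same countable testing proves~(ii), and both arguments apply
entry by entry to $N_e$.
\end{proof}

\section{Measurable cohomology}\label{sec:cohom}

\subsection{Overview}

Let $M$ be a Polish $Z$-module. Moore's groups $\rmH^p(Z,M)$ are the cohomology
groups of the complex of \textbf{cochains} $\F(Z^p,M)$, $p\geq0$, under the
coboundary operator
\begin{multline*}
\delta\psi(z_1,\ldots,z_{p+1}):=z_1\cdot\psi(z_2,\ldots,z_{p+1})
+\sum_{j=1}^p(-1)^j\psi(z_1,\ldots,z_j+z_{j+1},\ldots,z_{p+1})\\
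+(-1)^{p+1}\psi(z_1,\ldots,z_p).
\end{multline*}
We regard them as abstract groups, and quote the following.
\begin{enumerate}
\item[(H1)] A closed submodule $M'\leq M$ gives a long exact
sequence~\cite[Section 4]{Moo}
\[\cdots\to\rmH^p(Z,M')\to\rmH^p(Z,M)\to\rmH^p(Z,M/M')\to\rmH^{p+1}(Z,M')\to\cdots.\]
\item[(H2)] If $W\leq Z$ is closed and $M$ is a Polish $W$-module, then
$\rmH^p(Z,\Cnd_W^ZM)\cong\rmH^p(W,M)$ for all $p$ (Shapiro's
lemma,~\cite[Theorem 6]{Moo}).
\item[(H3)] If $Z$ is a Lie group and $\Gamma$ is a countable discrete Abelian
group with trivial action, then $\rmH^p(Z,\Gamma)$ is isomorphic to the cohomology
group $\rmH^p(BZ;\Gamma)$ of the classifying space~\cite[Theorem 4]{Wig}.
\end{enumerate}
In (H3), $Z$ is a finite product of circles and finite cyclic groups. So $BZ$ may
be taken to be a product of infinite complex projective spaces and lens spaces,
which has finitely many cells in each dimension. Hence $\rmH^p(Z,\Gamma)$ is
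finitely generated if $\Gamma$ is.

\subsection{Coefficients in a Lie group}

A \textbf{norm} on a Polish $Z$-module $M$ will mean a $Z$-invariant function
$\|\cdot\|:M\to[0,1]$ such that $\|x-y\|$ is a compatible metric. We use
$\min\{1,\rho(\cdot,0)\}$ on $A$, the integral $\|f\|:=\int\|f(x)\|\,\mathrm{d}x$
on spaces of functions, and the infimum over a coset on quotients.

\begin{lem}\label{lem:reg}
Let $M$ be a Polish $Z$-module with a norm, and let $\psi$ be an $M$-valued
$p$-cocycle with $\|\psi\|<r$. Then $\psi$ is cohomologous to a cocycle almost all
of whose values have norm less than $(p+1)!\,r$.
\end{lem}

\begin{proof}
We induct on $p$, for all $M$ at once. The case $p=0$ is trivial, so let $p\geq1$.
Give $E:=\F(Z,M)$ the action $(y\cdot f)(z):=y\cdot(f(z-y))$. The constant
functions form a closed submodule, which we identify isometrically with $M$.
Define an $E$-valued $(p-1)$-cochain by
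\[\kappa(z_1,\ldots,z_{p-1})(z):=z\cdot\psi(-z,z_1,\ldots,z_{p-1}).\]
Then $\|\kappa\|=\|\psi\|$, and the equation
$z\cdot\delta\psi(-z,z_1,\ldots,z_p)=0$ says exactly that $\delta\kappa=\psi$.

The image $\ol\kappa$ of $\kappa$ modulo $M$ is therefore an $(E/M)$-valued cocycle
of norm less than $r$. By induction, there is a cochain $\ol\lambda$ such that
$\ol\kappa-\delta\ol\lambda$ takes values in the open ball of radius $p!\,r$ (omit
$\ol\lambda$ if $p=1$). That ball is the image of the open ball of the same radius
in $E$. By (P2), we may lift $\ol\lambda$ to an $E$-valued cochain $\lambda$, and
lift $\ol\kappa-\delta\ol\lambda$ to a cochain $\kappa'$ with values of norm less
than $p!\,r$. Then $\mu:=\kappa-\delta\lambda-\kappa'$ takes values in $M$, and
$\psi-\delta\mu=\delta\kappa'$. Each value of $\delta\kappa'$ is a sum of $p+1$
terms of norm less than $p!\,r$.
\end{proof}

\begin{prop}\label{prop:Lie}
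Let $Z$ act trivially on the Abelian Lie group $A$, and let $p\geq1$. Then
$\rmH^p(Z,A)$ is countable. It is finitely generated if $Z$ is a Lie group and $A$
is compactly generated.
\end{prop}

\begin{proof}
Let $\pi:\bbR^n\to A_0$ be the universal cover of the identity component of $A$.
Choose an open Euclidean ball $B$ about $0$ such that $\pi$ is injective on
$(p+2)B$. Since $\pi(B)$ is open in $A$, Lemma~\ref{lem:reg} shows that every
$p$-cocycle of sufficiently small norm is cohomologous to $\pi\circ\phi$ for some
measurable $\phi:Z^p\to B$. The values of $\delta\phi$ lie in
$(p+2)B\cap\ker\pi$, so $\delta\phi=0$. Integrating this equation over its first
variable gives $\phi=\delta\lambda$, where
\[\lambda(z_1,\ldots,z_{p-1}):=\int_Z\phi(z,z_1,\ldots,z_{p-1})\,\mathrm{d}z.\]
Thus the coboundaries form an open subgroup of the separable group of cocycles,
and so have countable index.

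In particular $\rmH^p(Z,\bbR^n)=0$ for all $p\geq1$, since it is a countable real
vector space. By (H1), $\rmH^p(Z,A_0)\cong\rmH^{p+1}(Z,\ker\pi)$, and hence there
is an exact sequence
\[\rmH^{p+1}(Z,\ker\pi)\to\rmH^p(Z,A)\to\rmH^p(Z,A/A_0).\]
Under the extra hypotheses, the discrete groups $\ker\pi$ and $A/A_0$ are finitely
generated. By (H3), so are the outer terms, and therefore so is the middle one.
\end{proof}

\section{Tame modules}\label{sec:tame}

In this section and the next, $\calS$ is one of two classes of Abelian groups:
\begin{itemize}
\item the countable groups; or
\item the finitely generated groups, in which case we assume that $Z$ (and hence
each of its closed subgroups) is a Lie group and that $A$ is compactly generated.
\end{itemize}
Both classes are closed under subgroups, quotients and extensions.

\begin{dfn}
A Polish $Z$-module $M$ is \textbf{tame} if $\rmH^p(Z,M)\in\calS$ for all $p\geq1$.
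\end{dfn}

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item[(i)] With the trivial action, $A$ is tame, and so is every discrete group in
$\calS$.
\item[(ii)] If $M'\leq M$ is a tame closed submodule, then $M$ is tame if and only
if $M/M'$ is tame. In particular, finite direct sums of tame modules are tame.
\item[(iii)] If $W\leq Z$ is closed and $M$ is a tame $W$-module, then
$\Cnd_W^ZM$ is a tame $Z$-module.
\end{enumerate}
\end{lem}

\begin{proof}
These follow from Proposition~\ref{prop:Lie}, (H1) and (H2), respectively.
\end{proof}

The next lemma is the main step. It does not assume that $\phi(P)$ is closed.

\begin{lem}\label{lem:key}
Let $\phi:P\to Q$ be an injective morphism of Polish $Z$-modules, with $P$ tame.
Suppose that $Z$ acts trivially on the abstract group $Q/\phi(P)$, and that the
image of $Q^Z$ in this group lies in $\calS$. Then $Q/\phi(P)\in\calS$, the
subgroup $\phi(P)$ is open, and $Q$ is tame.
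\end{lem}

\begin{proof}
For $x\in Q$ and $z\in Z$ we have $d_zx\in\phi(P)$, so we may define
\[\sigma_x(z):=\phi^{-1}(d_zx).\]
This function $Z\to P$ is Borel by (P1), and it is a $1$-cocycle because
$d_{y+z}x=d_yx+y\cdot d_zx$. We obtain a homomorphism
\[Q\to\rmH^1(Z,P):x\mapsto[\sigma_x].\]
If $x$ is in its kernel, then there is $g\in P$ such that $d_z(x-\phi(g))=0$ for
a.e.\ $z$, and hence for every $z$ by continuity. So the kernel is contained in
$\phi(P)+Q^Z$. Since $P$ is tame, it follows that $Q/(\phi(P)+Q^Z)\in\calS$. The
hypothesis on $Q^Z$ now gives $Q/\phi(P)\in\calS$.

In particular, this quotient is countable, so $\phi$ is open by (P3). Therefore
$\phi(P)$ is an open and closed submodule which is topologically isomorphic to
$P$, and $Q/\phi(P)$ is a discrete group in $\calS$ with trivial action. By
Lemma~\ref{lem:tame}(i) and~(ii), $Q$ is tame.
\end{proof}

\begin{prop}\label{prop:cplx}
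Let $s\leq k$, and let $C^s\to C^{s+1}\to\cdots\to C^k\to0$ be a complex of Polish
$Z$-modules, with cycles $K^\ell$ and boundaries $I^\ell$. Suppose that
\begin{enumerate}
\item[(a)] $C^\ell$ is tame for $s\leq\ell<k$;
\item[(b)] $K^s$ is tame;
\item[(c)] $Z$ acts trivially on $K^\ell/I^\ell$ for $s<\ell\leq k$;
\item[(d)] $(K^\ell)^Z\subseteq I^\ell$ for $s<\ell\leq k$.
\end{enumerate}
Then $I^\ell$ is open in $K^\ell$ and $K^\ell/I^\ell\in\calS$ for $s<\ell\leq k$,
and $C^k$ is tame.
\end{prop}

\begin{proof}
Let $s<\ell\leq k$, and suppose that $K^{\ell-1}$ is tame. Then
$P:=C^{\ell-1}/K^{\ell-1}$, with its quotient topology, is tame by~(a) and
Lemma~\ref{lem:tame}(ii). The differential induces an injective morphism
$P\to K^\ell$ with image $I^\ell$, to which Lemma~\ref{lem:key} applies by~(c)
and~(d). This gives the assertions in position $\ell$, and shows that $K^\ell$ is
tame. Starting from~(b), we reach $K^k=C^k$ by induction.
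\end{proof}

\section{Partial difference equations and zero-sum tuples}\label{sec:proofs}

\subsection{Contracting the simplex}

For an Abelian group $G$, let $G^{(\ell)}:=\bigoplus_{|e|=\ell}G$, with the
differential~(\ref{eq:bdry}). View an element of $G^{(\ell)}$ as an alternating
function $m(i_1,\ldots,i_\ell)$ on $[k]^\ell$. For $i\in[k]$ and $\ell\geq1$, put
\[(h_im)(i_1,\ldots,i_{\ell-1}):=m(i,i_1,\ldots,i_{\ell-1}).\]
So $(h_im)_a$ is $0$ if $i\in a$, and is $\pm m_{a\cup\{i\}}$ otherwise. Expanding
$\partial m(i,i_1,\ldots,i_\ell)$ gives the usual identity
$h_i\partial m=m-\partial h_im$. Hence
\begin{equation}\label{eq:cone}
m=\partial h_im\qquad\text{for every cycle }m\in G^{(\ell)}\text{ and every }i\in[k].
\end{equation}

\begin{lem}\label{lem:triv}
If $Z=U_{[k]}$, then $Z$ acts trivially on $K^\ell/I^\ell$ for all $\ell\geq1$, both
for $(M_e)_e$ and for $(N_e)_e$.
\end{lem}

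\begin{proof}
Let $(L_e)_e$ be either family, and let $u\in U_i$. The definitions give
$d_uL_e\subseteq L_{e\setminus i}$. If $m\in K^\ell$, it follows that
$h_id_um\in L^{(\ell-1)}$, and so $d_um\in I^\ell$ by~(\ref{eq:cone}). Thus each
$U_i$ acts trivially on $K^\ell/I^\ell$, and these subgroups generate $Z$.
\end{proof}

\subsection{Proof of Theorem A}\label{subs:A}

We show by induction on $k\geq1$ that, whenever $Z=U_{[k]}$, the complex
$M^{(1)}\to\cdots\to M^{(k)}\to0$ satisfies the hypotheses of
Proposition~\ref{prop:cplx} with $s=1$. By that proposition, this implies that
$M_{[k]}$ is tame.

\begin{enumerate}
\item[(a)] If $0<|e|<k$, then $M_e(U_e)$ is a tame $U_e$-module, by the inductive
hypothesis for the tuple $(U_i)_{i\in e}$. So $M_e(Z)$ is tame by
Lemmas~\ref{lem:cosets}(i) and~\ref{lem:tame}(iii), and hence $M^{(\ell)}$ is tame
for $1\leq\ell<k$. (For $k=1$ there is nothing to check.)

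\item[(b)] A cycle in position $1$ is a tuple $(f,\ldots,f)$ in which $f$ is
invariant under every $U_i$, and is therefore constant. So $K^1\cong A$ is tame.

\item[(c)] This is Lemma~\ref{lem:triv}.

\item[(d)] Let $m$ be a $Z$-invariant cycle in position $\ell\geq2$. Its entries
are constants, and the constants belong to $M_a$ for every nonempty $a$. So
$h_1m\in M^{(\ell-1)}$, and $m\in I^\ell$ by~(\ref{eq:cone}).
\end{enumerate}

This completes the induction. Let $2\leq\ell\leq k$. With $\calS$ the class of
countable groups, Proposition~\ref{prop:cplx} shows that $I^\ell$ is open in
$K^\ell$. It is therefore closed, and it contains the $\eps$-ball about $0$ in
$K^\ell$ for some $\eps>0$. Since $\rho_0$ is translation-invariant, distinct cosets
are at distance at least $\eps$. This is part~(1). Taking $\calS$ to be the class
of finitely generated groups gives part~(2).

For part~(3), let $Z$ be arbitrary and put $W:=U_{[k]}$. Lemma~\ref{lem:cosets}(ii)
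identifies each $M^{(\ell)}(Z)$ with $\F(Z/W,M^{(\ell)}(W))$, and $\partial$ acts
pointwise on $Z/W$. So $K^\ell(Z)=\F(Z/W,K^\ell(W))$. By part~(1), $I^\ell(W)$ is
Polish, and (P2) applied to $\partial:M^{(\ell-1)}(W)\to I^\ell(W)$ gives
$I^\ell(Z)=\F(Z/W,I^\ell(W))$. \qed

\subsection{Proof of Theorem B}

We make the same induction on $k\geq2$, for the complex
$N^{(2)}\to\cdots\to N^{(k)}\to0$ with $s=2$. Hypotheses~(a) and~(c) hold for the
same reasons as before.

\begin{enumerate}
\item[(b)] For $i<j$, an element of $N_{\{i,j\}}$ consists of a
$(U_i+U_j)$-invariant function $f_{ij}$ in place $i$ and its negative in place $j$.
The cycle condition at $\{i<j<l\}$ reads $f_{ij}=f_{il}=f_{jl}$. So in a cycle all
the $f_{ij}$ equal one function, which is invariant under every $U_i$ and hence
constant. Thus $K^2\cong A$ is tame.

\item[(d)] Say that an element of $A^{(\ell)}$ is \emph{carried by $j$} if it
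vanishes at every set not containing $j$. This property is preserved by
$\partial$, and by $h_i$ when $i\neq j$. On separating the $k$ coordinates, the
$Z$-invariant elements of $N^{(\ell)}$ become the tuples $(n^1,\ldots,n^k)$ of
elements of $A^{(\ell)}$ such that $n^j$ is carried by $j$ and $\sum_jn^j=0$.

Let such a tuple be a cycle, with $\ell\geq3$. For each $j$, choose $i\neq j$ and
put $g^j:=h_in^j$. Then $g^j$ is carried by $j$, and $\partial g^j=n^j$
by~(\ref{eq:cone}). The sum $\sum_jg^j$ is a cycle, so it equals $\partial t$ for
some $t\in A^{(\ell-2)}$, again by~(\ref{eq:cone}). Since $\ell-2\geq1$, we can
write $t=\sum_jt^j$ with $t^j$ carried by $j$: assign the entry at each set to the
least element of that set. Now $(g^j-\partial t^j)_j$ lies in $N^{(\ell-1)}$, and
its boundary is $(n^j)_j$.
\end{enumerate}

Parts (1)--(3) follow from Proposition~\ref{prop:cplx} exactly as in
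Subsection~\ref{subs:A}. \qed

\subsection{Euclidean targets}

\begin{proof}[Proof of Corollaries A$''$ and B$''$]
If $Z=U_{[k]}$, then $K^\ell/I^\ell$ is a countable real vector space, so it is
zero. Part~(3) of the theorems extends this to all $Z$. The last assertion follows
by applying the case $\ell=k$ repeatedly, to shorter and shorter sub-tuples.
\end{proof}

\begin{rmk}
One may also let $Z$ act continuously on $A$, and use the action
$(w\cdot f)(z):=w\cdot(f(z-w))$ on $\F(Z,A)$. The map $Tf(z):=z\cdot(f(z))$ is a
topological automorphism of $\F(Z,A)$ which satisfies $TR_wf=w\cdot Tf$. So it
transfers Theorems~A and~B and Corollaries~A$''$ and~B$''$ to that setting. \fin
\end{rmk}

\section{Uniformity and stability}\label{sec:quant}

\subsection{Uniformity in the groups}

Here we follow Austin's product argument. Given a sequence of data $(Z_n,\bfU_n)$
with the same $k$, let
\[\ol Z:=\prod_nZ_n\qquad\text{and}\qquad\ol U_i:=\prod_nU_{n,i}.\]
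A function $f$ on $Z_n$ pulls back to a function $\ol f$ on $\ol Z$ with the same
distribution, and this maps $M_e(Z_n)$ into $M_e(\ol Z)$. In the other direction,
an \textbf{$n$-slice} of a function on $\ol Z$ is a function on $Z_n$ obtained by
fixing all the other coordinates. Since $\ol U_i$ contains the coordinate copy of
$U_{n,i}$, almost every $n$-slice of an element of $M_e(\ol Z)$ lies in
$M_e(Z_n)$, by Fubini's theorem and countable testing. Both remarks hold for $N_e$
too.

\begin{proof}[Proof of Theorems A$'$ and B$'$]
If no $\eps$ serves, then for some $\ell$ there are data $(Z_n,\bfU_n)$ with
$Z_n=\sum_iU_{n,i}$, and cycles $m_n$ in position $\ell$ which are not boundaries,
such that $\rho_0(m_n,0)\to0$. Then $\ol Z=\sum_i\ol U_i$, and the cycles $\ol m_n$
tend to $0$. By Theorem~A (resp.~B) for $\ol Z$, for large $n$ we have
$\ol m_n=\partial g$ with $g$ in $M^{(\ell-1)}(\ol Z)$ (resp.\
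$N^{(\ell-1)}(\ol Z)$). Almost every $n$-slice of $g$ then exhibits $m_n$ as a
boundary, which is a contradiction.
\end{proof}

\subsection{Approximate solutions}

\begin{lem}\label{lem:closed}
For all $Z$ and $\bfU$, the operator $D$ has closed image.
\end{lem}

\begin{proof}
Let $D_e$ be the operator defined like $D$ for the sub-tuple $(U_i)_{i\in e}$. It is
a morphism with kernel $M_e$, where $Z$ acts on the target by translating the last
variable. The identity
\begin{equation}\label{eq:cocycle}
d_{u+v}=d_v+R_vd_u
\end{equation}
gives $\|d_ug\|\leq\|d_{u+v}g\|+\|d_vg\|$. Taking $g=D_{e\setminus i}f$ and averaging
over $v\in U_i$, we obtain
\begin{equation}\label{eq:unif}
\|D_{e\setminus i}d_uf\|\leq2\|D_ef\|\qquad\text{for all }i\in e\text{ and }u\in U_i.
\end{equation}

We induct on $k$. For $k=0$ the operator is the identity, so let $k\geq1$. By the
identification in Lemma~\ref{lem:cosets}(ii) and by (P2), a closed image $J$ for the
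ambient group $U_{[k]}$ gives the closed image $\F(Z/U_{[k]},J)$ for $Z$. So assume
that $Z=U_{[k]}$.

Take $\calS$ to be the class of countable groups. The module
$\F(Z,A)=\Cnd_{\{0\}}^ZA$ is tame, and so is $M_{[k]}$ by Subsection~\ref{subs:A}.
Hence $P:=\F(Z,A)/M_{[k]}$ is tame. Let $Q$ be the closure of $\img D$. We check the
other two hypotheses of Lemma~\ref{lem:key} for the injection $P\to Q$ induced by
$D$. Let $F=\lim_nDf_n\in Q$.

\smallskip
\emph{Step 1.}\quad Let $u\in U_i$. By~(\ref{eq:unif}), the sequence
$D_{[k]\setminus i}d_uf_n$ is Cauchy. By induction, its limit is
$D_{[k]\setminus i}g$ for some $g$. Differencing along $U_i$ gives
$Dg=\lim_nDd_uf_n=d_uF$. So each $U_i$, and hence $Z$, acts trivially on $Q/\img D$.

\smallskip
\emph{Step 2.}\quad Applying~(\ref{eq:unif}) $k$ times gives
$\|d_{u_1}\cdots d_{u_k}f\|\leq2^k\|Df\|$ for all $u_1,\ldots,u_k$. So the $Df_n$,
viewed as continuous maps $\prod_iU_i\to\F(Z,A)$, converge uniformly. Therefore $F$
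is such a continuous map, and by~(\ref{eq:cocycle}) it is a $1$-cocycle in each
variable. If $F\in Q^Z$, its values are constants, so it is a continuous
multi-additive map $\prod_iU_i\to A$. Some neighbourhood of $0$ in $A$ contains no
nonzero subgroup, so these maps form a discrete subgroup of the separable group
$C(\prod_iU_i,A)$. Hence $Q^Z$ is countable.

\smallskip
By Lemma~\ref{lem:key}, $\img D$ is an open subgroup of $Q$, and so it is closed.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that the theorem fails for some $\eps$. Then there are data $(Z_n,\bfU_n)$
and functions $f_n$ with $\rho_0(Df_n,0)\to0$, each at distance at least $\eps$ from
$M_{[k]}(Z_n)$. On $\ol Z$ we have $D\ol f_n\to0$. By Lemma~\ref{lem:closed} and
(P3), $D$ is an open map onto its image, so there are $g_n\in M_{[k]}(\ol Z)$ with
$\|\ol f_n-g_n\|\to0$. By Fubini's theorem, some $n$-slice $g_n'$ of $g_n$ lies in
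$M_{[k]}(Z_n)$ and satisfies $\|f_n-g_n'\|\leq\|\ol f_n-g_n\|$. Markov's inequality
now gives
\[\rho_0(f_n,g_n')\leq\|f_n-g_n'\|^{1/2}\to0,\]
which is a contradiction.
\end{proof}

\end{document}
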